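\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\et}{\text{\'et}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The unstable locus in Beauville's Conjecture}
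\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be any smooth curve of genus at least $2$, and let $\alpha\colon X\to Y$ be general in a component of the Hurwitz space. Coskun, Larson, and Vogt proved that $\alpha_*V$ is stable for a general vector bundle $V$. We ask how general $V$ has to be. In every degree, we compute the exact codimension of the locus of line bundles whose pushforward is not semistable, and we determine when this locus is empty. We also bound the corresponding codimensions for stability and for bundles of higher rank.
\end{abstract}

\maketitle

\section{Introduction}

A finite cover of curves turns line bundles upstairs into vector bundles downstairs. Whether this defines a rational map to the moduli space of semistable bundles is the subject of a conjecture of Beauville \cite{b00}, which reads as follows for targets of genus at least $2$.

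\begin{conj}[Beauville]\label{conj-main}
If $\alpha\colon X\to Y$ is a finite cover of smooth connected projective curves and $Y$ has genus at least $2$, then $\alpha_*V$ is stable for a general vector bundle $V$ on $X$.
\end{conj}

\noindent Coskun, Larson, and Vogt \cite{clv} established this for the general cover in each component of the Hurwitz space. Their theorem says that the exceptional bundles $V$ have positive codimension. For the same covers, we show that this codimension grows linearly with the rank of $\alpha_*V$ and with the genus of $Y$. For line bundles, we find the \emph{exact} codimension of the locus where semistability fails.

\subsection*{Statement of results}
Let $Y$ be a smooth connected projective curve of genus $h\geq 2$, and let $\sH_{r,g}(Y)$ be the Hurwitz space of its smooth connected covers of degree $r$ and genus $g$. The ground field is algebraically closed, and its characteristic is $0$ or exceeds both $r$ and the rank $s$ of the bundles that we push forward.

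A cover is \defi{primitive} if it factors through no connected \'etale cover of degree greater than $1$. Each $\alpha$ in $\sH_{r,g}(Y)$ has a canonical factorization
\[X\xrightarrow{\ \beta\ } Y'\xrightarrow{\ \alpha^{\et}\ } Y\]
with $\beta$ primitive and $\alpha^\et$ \'etale. We set
\[m=\deg\beta,\qquad h'=g(Y'),\qquad n=g-1-r(h-1).\]
Thus the ramification divisor of $\alpha$ has degree $2n$. If $\alpha$ is primitive, then $m=r$ and $h'=h$.

\begin{thm}\label{thm:line}
Let $Y$ be any curve of genus $h\geq2$, and let $\alpha\colon X\to Y$ be general in any component of $\sH_{r,g}(Y)$, where $n\geq1$. Given $d\in\zz$, let $j$ be the least positive integer with $d-n\equiv\pm j \pmod m$.
\begin{enumerate}
\item If $n<j$, then $\alpha_*L$ is semistable for every $L\in\Pic^dX$.
\item If $n\geq j$, then the locus of $L\in\Pic^dX$ for which $\alpha_*L$ is not semistable is nonempty, of codimension exactly
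\[(m-1)(h'-1)+j.\]
\item The locus of $L\in \Pic^dX$ for which $\alpha_*L$ is not stable has codimension at least $(m-1)(h'-1)$, with equality if and only if $m$ divides $d-n$.
\end{enumerate}
\end{thm}

\begin{rem}
There is an evident way for $\beta_*L$ to be unstable. If $L=\beta^*M(D)$ with $D$ effective of degree less than $n$, then $M$ destabilizes $\beta_*L$. Parts (1) and (2) say that unstable pushforwards exist only when this construction or its dual produces them, and that no other source gives a larger family. For example, take a general primitive cover of degree $101$ with $98$ branch points. Then \emph{every} line bundle of degree $99$ has stable pushforward.
\end{rem}

In higher rank, we measure codimension in the smooth stack $\Bun_{s,d}(X)$ of vector bundles of rank $s$ and degree $d$. The lower bounds below then also hold in the moduli space of stable bundles.

\begin{thm}\label{thm:rank}
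Let $Y$ be any curve of genus $h\geq2$, let $\alpha\colon X\to Y$ be general in any component of $\sH_{r,g}(Y)$, and let $s\geq2$.
\begin{enumerate}
\item The locus of $V\in\Bun_{s,d}(X)$ for which $\alpha_*V$ is not semistable has codimension at least
\[1+\min\{(s-1)(g-1),\ (ms-1)(h'-1)\}.\]
Equality holds if $d-sn\equiv\pm1\pmod{ms}$.
\item The locus for which $\alpha_*V$ is not stable has codimension at least $(s-1)r(h-1)$.
\end{enumerate}
\end{thm}

\begin{rem}
Our proofs degenerate the cover, so they do not settle Conjecture~\ref{conj-main} for special covers. We also do not determine the exact codimension in Theorem~\ref{thm:line}(3) when $1<\gcd(m,d-n)<m$, or in Theorem~\ref{thm:rank} beyond the stated cases.
\end{rem}

\subsection*{History of the problem}
Beauville \cite{b00} proved his conjecture for \'etale covers, where the pushforward of every line bundle is semistable, and under certain numerical hypotheses. Before that, Beauville, Narasimhan, and Ramanan \cite{bnr} had treated spectral covers; their study of theta functions includes a codimension estimate for the unstable locus of those covers. Weissmann \cite{weissmann} describes the stable bundles whose pushforward along an \'etale cover remains stable. The closest result to ours is \cite[Theorem 1.2]{clv}, recalled above. The survey \cite{clv-survey} records the case of an arbitrary cover as open.

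When the target is $\pp^1$, the analogous problem is to find the dimension of the locus of line bundles whose pushforward has a given splitting type. For general covers, this was solved by H.~Larson \cite{larson} and by Cook-Powell and Jensen \cite{cpj}. Theorem~\ref{thm:line} is a counterpart, for targets of genus at least $2$, of their results on the largest of these loci.

\subsection*{Strategy}
As in \cite{clv}, we produce covers by gluing points in the fibers of a simpler cover and smoothing the nodes. There it is enough to follow one bundle through the degeneration. We must control all of them, and we do so in two steps.

First, we glue very general pairs of points $p,p'$ on a connected cover $X_0$. The compactified Jacobian of the resulting curve is covered by a $(\pp^1)^l$-bundle over $\Pic^d X_0$ \cite{os}. On a complete subvariety that misses the boundary divisors of a node, the line bundle corresponding to $p-p'$ is trivial. Since $p-p'$ generates a large subgroup of the Jacobian, such a subvariety is small (Proposition~\ref{prop-nodes}). This argument is in the spirit of Mumford's use of rank one degenerations of abelian varieties \cite{mumford}. It reduces Theorem~\ref{thm:line}(2) to Theorem~\ref{thm:line}(1).

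Second, we prove Theorem~\ref{thm:line}(1) with curves of compact type. Following a recursion familiar from bundles on elliptic curves, we break the cover into two pieces corresponding to the Farey parents of the slope. The pushforward becomes an extension, which is semistable unless it splits. To see that it never splits, we break the two pieces further into chains of cyclic \'etale covers, built from two different handles of $Y'$ (Proposition~\ref{prop-coprime}).

Theorem~\ref{thm:rank} follows by applying the first step twice, after using spectral curves to pass to line bundles.

\section{Preliminaries}

\subsection{Basic facts}\label{sec-basic}
Our statements are unaffected by enlarging the algebraically closed ground field $k$, so we take it to be uncountable. Throughout, $B$ is a smooth connected projective curve of genus at least $2$, and a cover of $B$ is smooth, connected, and separable unless it is called nodal. We write $J(X)$ for the Jacobian of $X$. The empty set has infinite codimension. In characteristic $p>0$, fundamental groups are taken prime to $p$, so they have the usual presentation by standard generators \cite{sga1}.

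The \defi{type} of a vector bundle is the pair consisting of its rank and its degree. Let $f\colon X\to B$ be a cover of degree $m$ whose ramification divisor $R$ has degree $2n$. If $V$ has type $(s,d)$, then $f_*V$ has type $(ms,d-sn)$, and
\begin{equation}\label{eq-dual}
(f_*V)^\vee\simeq f_*(V^\vee(R)).
\end{equation}
If $f$ is \'etale, then $f_*V$ is semistable if and only if $V$ is. Indeed, $f_*$ divides all slopes by $m$, and on the Galois closure $f_*V$ becomes a direct sum of pullbacks of $V$. In particular, $\alpha_*V$ is semistable if and only if $\beta_*V$ is. Similarly, if $\alpha_*V$ is stable, then so is $\beta_*V$.

For $m\geq2$ and $n\geq1$, let $\sP_{m,n}(B)$ be the space of primitive covers of $B$ of degree $m$ with ramification divisor of degree $2n$. In characteristic $0$ or greater than $m$, it is irreducible, by theorems of Clebsch, Fulton, and Gabai--Kazez. For $n\geq1$, the components of $\sH_{r,g}(Y)$ are the images of the spaces $\sP_{m,n}(Y')$. See \cite[Lemma 2.1]{clv} and its proof for both statements.

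A general member of $\sP_{m,n}(B)$ is simply branched, and its monodromy group is $S_m$. To see the latter, note that the orbits of the normal subgroup generated by the local monodromies define an intermediate \'etale cover. This subgroup is therefore transitive, and it is generated by transpositions.

For a closed substack $\cZ\subset\Bun_{m,e}(B)$, put
\[\cZ(X)=\{L\in\Pic^{e+n}X : f_*L\in\cZ\}.\]
As the Picard variety is proper, $\dim\cZ(X)$ is upper semicontinuous in families of covers. To bound it from above for a general member of $\sP_{m,n}(B)$, it thus suffices to do so for one member, defined over any extension of $k$.

\subsection{Nodal covers}\label{sec-nodal}
A \defi{nodal cover} $X_1\to B$ is a connected curve obtained from a disjoint union of covers by gluing disjoint pairs of unramified points, each pair lying in a single fiber. By formal patching, as in \cite[\S3]{clv}, it is the special fiber of a finite flat map $\cX\to B\times\Delta$ with smooth generic fiber, where $\Delta=\operatorname{Spec}k[[t]]$. We call the geometric generic fiber a \defi{smoothing}. Each node adds $2$ to the degree of its ramification divisor.

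If $X_1$ factors through no nontrivial connected \'etale cover of $B$, then the smoothing is primitive. This is because $\cX$ stays normal under finite base change of $\Delta$, so a factorization of the generic fiber would extend to $\cX$.

A \defi{chain} is a nodal cover obtained from covers $f_i\colon T_i\to B$, for $1\leq i\leq l$, by gluing a point $q_i\in T_i$ to a point of $T_{i+1}$ for each $i<l$. The pushforward of a line bundle $L$ on a chain is filtered by the subsheaves of sections supported on $T_1\cup\dots\cup T_i$. The graded pieces, from the subbundle to the quotient, are
\[f_{1*}L|_{T_1}(-q_1),\quad\dots,\quad f_{l-1*}L|_{T_{l-1}}(-q_{l-1}),\quad f_{l*}L|_{T_l}.\]
If they have types $v_1,\dots,v_l$, we say that $L$ has \defi{multitype} $(v_1,\dots,v_l)$. Their degrees can be prescribed arbitrarily.

A chain is of compact type, so its line bundles of a fixed multitype form the special fiber of a smooth proper piece of $\Pic(\cX/\Delta)$ \cite[Chapter 9]{blr}. Therefore \emph{an open condition satisfied by all line bundles of multitype $(v_1,\dots,v_l)$ is satisfied by all line bundles on the smoothing whose pushforward has type $\sum v_i$}.

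\subsection{Line subsheaves}
The upper bounds in Theorem~\ref{thm:line} hold for every cover.

\begin{lem}\label{lem-upper}
Let $f\colon X\to B$ have degree $m\geq2$ and ramification divisor of degree $2n$. Suppose that $0\leq i\leq n$ and $d-n\equiv\pm i\pmod m$. Then $\Pic^dX$ contains a subvariety of codimension $(m-1)(g(B)-1)+i$ on which $f_*L$ is not stable, and is not semistable if $i>0$.
\end{lem}

\begin{proof}
By \eqref{eq-dual}, we may assume that $d-n=m\mu-i$ with $\mu\in\zz$. Let $L=f^*M(D)$, where $M\in\Pic^\mu B$ and $D$ is effective of degree $n-i$. Then $M$ is a subsheaf of $f_*L$, and $f_*L$ has slope $\mu-i/m$. The image of $X$ generates the abelian variety $J(X)/f^*J(B)$, whose dimension is $(m-1)(g(B)-1)+n$. The sum of $n-i$ copies of this curve therefore has dimension $n-i$, which gives the stated codimension.
\end{proof}

\subsection{Differences of points in a fiber}
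Let $X\to B$ be a cover, and let $C$ be the normalization of a component of $X\times_BX$ other than the diagonal, with projections $\pi_1,\pi_2$. On a general fiber, $C$ generates an equivalence relation that is invariant under monodromy. Its classes are the fibers of an intermediate cover $q\colon X\to X/C$. If the monodromy group is the full symmetric group, then $C$ is unique and $X/C=B$.

\begin{lem}\label{lem-diff}
In this situation, the following hold.
\begin{enumerate}
\item For a very general $(p,p')\in C$, the closure of the subgroup $\zz\cdot(p-p')\subset J(X)$ has dimension at least $g(X)-g(X/C)$.
\item The locus of $L\in\Pic^dX$ with $\pi_1^*L\simeq\pi_2^*L$ has dimension at most $g(X/C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the image of $\pi_{1*}-\pi_{2*}\colon J(C)\to J(X)$. Modulo $P$, the class $x-x'$ is constant for $(x,x')\in C$. Any two points of a general fiber of $q$ are joined by a bounded number of such pairs. Hence the morphism
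\[x\mapsto(\deg q)\,x-q^*q(x)\]
takes finitely many values in $J(X)/P$, and so is constant. It follows that $P+q^*J(X/C)=J(X)$, and thus $\dim P\geq g(X)-g(X/C)$.

There are only countably many reduced closed subgroups of $J(X)$. So if one of them contains $p-p'$ for a very general $(p,p')$, it contains the whole image of $C$, and hence $P$. This proves (1). The locus in (2) is empty or a translate of $\ker(\pi_1^*-\pi_2^*)$, which has dimension $g(X)-\dim P$ by duality.
\end{proof}

\subsection{The \'etale case}
To control strict semistability, we need \'etale covers with as few intermediate covers as possible. In this subsection, $B\to Y$ is a connected \'etale cover and $m\geq2$. We assume that $m!$ and the order of the monodromy group of $B\to Y$ are invertible in $k$.

\begin{lem}\label{lem-etale}
There is an \'etale cover $X_0\to B$ of degree $m$ with monodromy group $S_m$, such that every intermediate cover of $X_0\to Y$ other than $X_0$ is an intermediate cover of $B\to Y$ (possibly $B$ itself).
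\end{lem}

\begin{proof}
Let $H\subset G$ be the fundamental groups of $B$ and $Y$. Let $t=[G:H]$, and let $H_0$ be the largest normal subgroup of $G$ contained in $H$. Write $b=g(B)$, so that $b\geq t+1$.

There are $2^{2b}$ characters $H\to\{\pm1\}$. At most $2^t$ of them are trivial on $H_0$, since $H/H_0\subset S_t$. A character that extends to a strictly larger subgroup of $G$ extends to one of the at most $t-1$ groups $\langle H,\gamma\rangle$ with $\gamma\notin H$. Each of these corresponds to a curve of genus at most $(b+1)/2$, and so accounts for at most $2^{b+1}$ characters. As $t\,2^{b+1}<2^{2b}$, some character $\epsilon$ is nontrivial on $H_0$ and extends to no larger subgroup.

The mapping class group is transitive on nonzero cohomology classes modulo $2$. We may thus choose standard generators $\gamma_i,\gamma_i'$ of $H$, with $\prod[\gamma_i,\gamma_i']=1$, such that $\epsilon$ is nontrivial only on $\gamma_1$. Send $\gamma_1$ to $(1\,2)$, send $\gamma_2$ to whichever of the cycles $(1\,2\cdots m)$ and $(2\cdots m)$ is even, and send the other generators to $1$. This defines a surjection $\rho\colon H\to S_m$ with sign $\epsilon$. Let $X_0$ correspond to $K=\rho^{-1}(S_{m-1})$. The normal subgroup $\rho(H_0)$ contains an odd permutation, so it equals $S_m$, and $KH_0=H$.

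Let $K\subsetneq K'\subset G$; we must show that $K'\supset H$. If not, then $K'\cap H=K$, because $K$ is maximal in $H$. The group $H'=K'H_0$ then strictly contains $H$, and $H$ acts transitively on $H'/K'$ with stabilizer $K$. So $\rho$, and with it $\epsilon$, extends to $H'$, which is a contradiction.
\end{proof}

The next lemma is a quantitative form of Beauville's argument for \'etale covers \cite[Proposition 4.1]{b00}.

\begin{lem}\label{lem-etale-stable}
Let $X_0$ be as in Lemma~\ref{lem-etale}, with map $\alpha_0\colon X_0\to Y$. The locus of $L\in\Pic^eX_0$ for which $\alpha_{0*}L$ is not stable has dimension at most $g(B)$, and has smaller dimension unless $m$ divides $e$.
\end{lem}

\begin{proof}
On the Galois closure, $\alpha_{0*}L$ becomes a sum of line bundles of equal degree. Averaging projections over the Galois group shows that $\alpha_{0*}L$ is polystable. Its space of endomorphisms is $H^0(X_0\times_YX_0,L\boxtimes L^{-1})$. So if it is not stable, then $\pi_1^*L\simeq\pi_2^*L$ on some component $C$ other than the diagonal. By Lemma~\ref{lem-diff}(2), such $L$ form a locus of dimension at most $g(X_0/C)$. By Lemma~\ref{lem-etale}, we have $g(X_0/C)\leq g(B)$, with equality only if $C$ is the complement of the diagonal in $X_0\times_BX_0$.

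In that case, write the isomorphism as $\phi_{xx'}\colon L_{x'}\to L_x$. If $m\geq3$, the curve of ordered triples of distinct points in a fiber over $B$ is connected. Hence $\phi_{xx'}\phi_{x'x''}$ is a constant multiple of $\phi_{xx''}$, and we rescale $\phi$ to make the constant $1$. Then $\phi_{xx'}\phi_{x'x''}\phi_{x''x'}=\phi_{xx'}$, so $\phi_{x'x''}\phi_{x''x'}=1$. If $m=2$, we rescale $\phi$ to obtain this last identity directly. Either way, $\phi$ is a descent datum. So $L$ is pulled back from $B$, and $m$ divides $e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:line}}

\subsection{Adding nodes}
We first compare the exceptional loci of two covers that differ by gluing and smoothing.

\begin{prop}\label{prop-nodes}
Let $X_0\to B$ be a cover of degree $m$, let $X_1$ be a nodal cover obtained from it by gluing pairs $(p_1,p_1'),\dots,(p_l,p_l')$, and let $X$ be any smoothing of $X_1$. Suppose that, for each $i$, the closure of $\zz\cdot(p_i-p_i')$ in $J(X_0)$ has dimension at least $\delta$. Then every closed substack $\cZ\subset\Bun_{m,e}(B)$ satisfies
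\[\codim\cZ(X)\geq\min\{\codim\cZ(X_0),\ \delta+1\}.\]
\end{prop}

\begin{proof}
Assume that $\cZ(X)\subset\Pic^dX$ is nonempty. The fibers of $\cX\to\Delta$ are geometrically integral. So the rank one torsion-free sheaves of Euler characteristic $d+1-g(X)$ on these fibers are parameterized by a projective $\Delta$-scheme \cite{ak}. Those whose pushforward to $B$ lies in $\cZ$ form a closed subset, whose special fiber has dimension at least $\dim\cZ(X)$.

Let $\nu\colon X_0\to X_1$ be the normalization. Let $\Pi$ be the $(\pp^1)^l$-bundle over $\Pic^dX_0$ parameterizing a line bundle $L$ together with lines $\ell_i\subset L|_{p_i}\oplus L|_{p_i'}$. To a point of $\Pi$ we attach the sheaf
\[I=\{\sigma\in\nu_*L : (\sigma(p_i),\sigma(p_i'))\in\ell_i\text{ for all }i\}.\]
This is a flat family of rank one torsion-free sheaves of the above Euler characteristic. It contains every such sheaf, since each is the pushforward of a line bundle from a partial normalization: take $\ell_i$ to be a coordinate axis at the normalized nodes, and the graph of the gluing at the others (see \cite{os}). There is therefore an irreducible closed subvariety $T\subset\Pi$, with $\dim T\geq\dim\cZ(X)$, along which the pushforward of $I$ lies in $\cZ$.

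For each $i$, let $D_i$ and $D_i'$ be the two divisors of $\Pi$ where $\ell_i$ is a coordinate axis. If $T$ meets $D_i$ or $D_i'$ for an index $i$ not yet used, replace $T$ by a component of its intersection with that divisor, and repeat. Each step lowers the dimension by at most $1$. Let $T'$ be the final variety.

Suppose that all $l$ indices are used. Along $T'$ we then have $I=\nu_*L(-\sum q_i)$ for fixed points $q_i\in\{p_i,p_i'\}$, so $T'$ embeds in $\cZ(X_0)$. Since $g(X)=g(X_0)+l$, we get $\codim\cZ(X)\geq\codim\cZ(X_0)$.

Suppose instead that some index $i$ is not used. The complete variety $T'$ lies in a torus bundle over $\Pic^dX_0$, so it is finite over $\Pic^dX_0$. Let $\mathcal{L}$ be a Poincar\'e bundle. Along $T'$, the line $\ell_i$ projects isomorphically to both $\mathcal{L}_{p_i}$ and $\mathcal{L}_{p_i'}$. Thus $\mathcal{L}_{p_i}\otimes\mathcal{L}_{p_i'}^{-1}$ is trivial on $T'$. Identify $\Pic^dX_0$ with $J(X_0)$ by a translation. Under autoduality, this line bundle corresponds to $\pm(p_i-p_i')$.

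Let $A$ be the identity component of the closure of $\zz\cdot(p_i-p_i')$. For any map $\Gamma\to T'$ from a smooth connected projective curve, the pullback homomorphism $J(X_0)\to J(\Gamma)$ kills $p_i-p_i'$, and hence kills $A$. Dually, $\Gamma$ is contracted by the surjection $J(X_0)\to A^\vee$. So $T'$ maps into a fiber of this surjection, and $\dim T'\leq g(X_0)-\delta$. We conclude that
\[\dim\cZ(X)\leq\dim T'+l-1\leq g(X)-\delta-1.\qedhere\]
\end{proof}

\subsection{Covers with few branch points}
Given $v=(m,e)$, call a cover of $B$ of degree $m$ \defi{$v$-good} if every pushforward of a line bundle that has type $v$ is semistable. This is an open condition on the cover, and \'etale covers satisfy it. In this subsection, the characteristic is $0$ or greater than the degrees of the covers that are glued or constructed.

Our building blocks are the following \'etale covers. Fix standard generators $\gamma_i,\gamma_i'$ of $\pi_1(B)$. For $a\geq1$, let $C_a$ be the cyclic cover given by the homomorphism to $\zz/a\zz$ that sends $\gamma_1$ to $1$ and the other generators to $0$. Define $C_a'$ in the same way using $\gamma_2$. Every fiber product $C_a\times_BC'_{a'}$ is connected.

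Let $\cF$ be the set of pairs $(a,e)$ of coprime positive integers with \defi{slope} $e/a\leq1/2$. In particular, $a\geq2$. Two pairs $(a,e)$ and $(a',e')$ are \defi{neighbors} if $|ae'-a'e|=1$; then $a$ and $a'$ are coprime.

\begin{lem}\label{lem-cyclic}
Let $(a,e)$ and $(a',e')$ be elements of $\cF$ that are equal or neighbors. Let $L\in\Pic^eC_a$ and $L'\in\Pic^{e'}C'_{a'}$ have pushforwards $E$ and $E'$, and put $D=C_a\times_BC'_{a'}$.
\begin{enumerate}
\item We have $\Hom(E',E)=0$.
\item If $e/a<e'/a'$, then $H^0(D,(L\boxtimes L'^{-1})(p))=0$ for every $p\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Hom(E',E)=H^0(D,L\boxtimes L'^{-1})$, and $L\boxtimes L'^{-1}$ has degree $a'e-ae'$. Let $\sigma$ and $\tau$ generate the two factors of the Galois group $\zz/a\zz\times\zz/a'\zz$ of $D$ over $B$.

Suppose first that the pairs are neighbors, so the degree is $\pm1$. If either assertion fails, then $\O_D(p)\simeq M\boxtimes M'$ for some point $p$ and some line bundles $M$ and $M'$. Applying $(1-\sigma)(1-\tau)$ gives
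\[p+\sigma\tau p\sim\sigma p+\tau p.\]
These four points are distinct, so $D$ is hyperelliptic. The automorphism $\sigma\tau$ descends to the hyperelliptic quotient $\pp^1$, where it has a fixed point. Thus it has an orbit of size at most $2$ on $D$. This is impossible, since it generates a group of order $aa'\geq6$ acting freely.

Suppose next that the pairs are equal. If (1) fails, then $L$ and $L'$ pull back to the same line bundle $M$ on $D$. It has degree $ae$, and is invariant under both $\sigma$ and $\tau$. Lift $\sigma$ and $\tau$ to automorphisms $\tilde\sigma$ and $\tilde\tau$ of $M$ of order $a$. Their commutator is an $a$-th root of unity, so they generate a group $G$ of order dividing $a^3$. Send $\gamma_1$ to $\tilde\sigma$, send $\gamma_2$ to $\tilde\tau$, and send the other generators to $1$. This defines an \'etale $G$-cover $\tilde D\to B$ that dominates $D$. The pullback of $M$ to $\tilde D$ is $G$-linearized, so it descends to $B$. Hence $\deg M=ae$ is divisible by $\deg(D/B)=a^2$. This contradicts $\gcd(a,e)=1$.
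\end{proof}

We recall some facts about Farey fractions. Each $v=(m,e)\in\cF$ has exactly two neighbors with first coordinate between $1$ and $m$, its \defi{parents} $v^-$ and $v^+$. Their slopes are the predecessor and the successor of $e/m$ in the Farey sequence of order $m$. They are neighbors of each other, and $v=v^-+v^+$. If $e=1$, the parents are $(1,0)$ and $(m-1,1)$. If $e\geq2$, then $1/m<e/m<1/2$, so both parents lie in $\cF$.

\begin{lem}\label{lem-farey}
Let $v=(m,e)\in\cF$ and $2\leq l\leq e$. Then $v^-$ and $v^+$ can be written as sums of elements of $\cF$, with $l$ summands in all, so that any two of the $l$ summands are equal or neighbors.
\end{lem}

\begin{proof}
For $l=2$, take $v^-$ and $v^+$ themselves. Given such expressions with $l<e$ summands, let $w$ be a summand with the largest first coordinate. Every summand is then $w$, $w^-$, or $w^+$. If $w$ had second coordinate $1$, then so would every summand, forcing $l=e$. So $w^\pm\in\cF$, and replacing one copy of $w$ by $w^-+w^+$ gives expressions with $l+1$ summands.
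\end{proof}

\begin{prop}\label{prop-coprime}
Let $v=(m,e)\in\cF$ and $1\leq n<e$. Then a general member of $\sP_{m,n}(B)$ is $v$-good.
\end{prop}

\begin{proof}
We use induction on $m$. Write $v^\pm=(m^\pm,e^\pm)$. By Lemma~\ref{lem-farey} with $l=n+1$, we have
\[v^-=v_0+\dots+v_{n^-},\qquad v^+=w_0+\dots+w_{n^+},\qquad n^-+n^++1=n.\]
Note that $n^\pm<e^\pm$. Order the summands so that $v_0$ has the least slope among the $v_i$, and $w_{n^+}$ has the greatest slope among the $w_i$. Then $v_0$ has smaller slope than $w_{n^+}$.

Let $X_1^-$ be a chain of covers $C_a$, where $a$ runs in order through the first coordinates of the $v_i$. Let $X_1^+$ be a chain of covers $C'_{a'}$ formed in the same way from the $w_i$. Over a point of $B$ that lies under no node, choose a point $x^-$ on the first component of $X_1^-$ and a point $x^+$ on the last component of $X_1^+$.

\smallskip
\emph{Step 1: a vanishing statement.} Consider two covers $f^\pm$, possibly nodal, with smooth unramified marked points $x^\pm$ over the same point of $B$. For line bundles $L^\pm$ on them, set
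\[U(L^-,L^+)=\bigl\{u\colon f^+_*L^+\to f^-_*(L^-(x^-))\ :\ u\bigl(f^+_*(L^+(-x^+))\bigr)\subset f^-_*L^-\bigr\}.\]
This is the space of sections of an elementary modification of the bundle of homomorphisms, so its vanishing is an open condition. We claim that it vanishes on our two chains whenever $L^-$ and $L^+$ have multitypes $(v_i)$ and $(w_i)$.

Let $A_i$ and $A_i'$ be the graded pieces of $f^-_*L^-$ and $f^+_*L^+$. By Lemma~\ref{lem-cyclic}(1), there is no nonzero map from any $A'_{i'}$ to any $A_i$. The bundle $f_*^-(L^-(x^-))$ has the same graded pieces as $f_*^-L^-$, except that the subbundle $A_0$ is replaced by a modification $\tilde A_0\supset A_0$. So any $u\in U(L^-,L^+)$ takes values in $\tilde A_0$.

The kernel of $f_*^+L^+\to A'_{n^+}$ consists of sections that vanish at $x^+$. Thus $u$ maps it into $A_0$, and therefore kills it. Hence $u$ comes from a map $A'_{n^+}\to\tilde A_0$ that sends sections vanishing at $x^+$ into $A_0$. Write $A_0$ and $A'_{n^+}$ as the pushforwards of line bundles $L$ on $C_a$ and $L'$ on $C'_{a'}$. Such maps are exactly the sections of $(L\boxtimes L'^{-1})(p)$ on $C_a\times_BC'_{a'}$, where $p=(x^-,x^+)$. By Lemma~\ref{lem-cyclic}(2), we get $u=0$.

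\smallskip
\emph{Step 2: smoothing the two chains.} If $n^\pm=0$, then $X_1^\pm$ is already smooth, and it is $v^\pm$-good because it is \'etale. If $n^\pm\geq1$, the summands of $v^\pm$ are not all equal, since $\gcd(m^\pm,e^\pm)=1$. So two components of $X_1^\pm$ have coprime degrees, and its smoothing lies in $\sP_{m^\pm,n^\pm}(B)$. A general member of this irreducible space is $v^\pm$-good by induction.

By \S\ref{sec-nodal}, the vanishing in Step 1 persists on the smoothings, for all line bundles whose pushforwards have types $v^\pm$. By properness of the Picard varieties, it then holds for a general pair of covers with suitable marked points. We obtain smooth covers $f^\pm\colon X^\pm\to B$, with ramification divisors of degree $2n^\pm$ and marked points $x^\pm$, such that $X^\pm$ is $v^\pm$-good and $U(L^-,L^+)=0$ whenever $f_*^\pm L^\pm$ has type $v^\pm$.

\smallskip
\emph{Step 3: gluing.} Form a chain by gluing $x^-\in X^-$ to $x^+\in X^+$. As $m^-$ and $m^+$ are coprime, its smoothing lies in $\sP_{m,n}(B)$. By \S\ref{sec-nodal}, it suffices to show that every line bundle $L$ of multitype $(v^-,v^+)$ on this chain has semistable pushforward $E$. Put $L^-=L|_{X^-}(-x^-)$, $L^+=L|_{X^+}$, and $E^\pm=f^\pm_*L^\pm$. We have an exact sequence
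\[0\to E^-\to E\to E^+\to0\]
with $E^\pm$ semistable. A splitting, followed by restriction to $X^-$, would give a map $u\colon E^+\to f_*^-(L^-(x^-))$ with $u(\sigma)(x^-)=\sigma(x^+)$ for all local sections $\sigma$. This would be a nonzero element of $U(L^-,L^+)$, so the sequence does not split.

Set $\epsilon(F)=m\deg F-e\rk F$, so that $\epsilon(E^\pm)=\pm1$. Suppose that $F\subset E$ has larger slope than $E$. Let $F^-=F\cap E^-$, and let $F^+$ be the image of $F$ in $E^+$. Then
\[1\leq\epsilon(F)=\epsilon(F^-)+\epsilon(F^+)\leq-\frac{\rk F^-}{m^-}+\frac{\rk F^+}{m^+}.\]
Hence $F^-=0$, and $F^+$ has the same rank and degree as $E^+$. So $F$ splits the sequence, which is a contradiction.
\end{proof}

\begin{prop}\label{prop-good}
Let $v=(m,e)$ with $m\geq2$, and let $j$ be the least positive integer with $e\equiv\pm j\pmod m$. If $1\leq n<j$, then a general member of $\sP_{m,n}(B)$ is $v$-good.
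\end{prop}

\begin{proof}
Twisting by line bundles on $B$ and using \eqref{eq-dual}, we may assume that $e=j$. Then either $j=m$ or $j\leq m/2$. Write $v=c\,v_0$, where $c=\gcd(m,j)$ and $v_0=(m_0,e_0)$.

Suppose that $n<c$; this includes the case $j=m$. Write $v$ as a sum of $n+1$ positive integer multiples of $v_0$. Form a chain of \'etale covers of the corresponding degrees, taking the first to be some $C_a$ and the second to be some $C'_{a'}$. These two have connected fiber product, so they have no common nontrivial intermediate cover. The smoothing is therefore primitive.

Suppose that $c\leq n<j$, so that $v_0\in\cF$. Since $1\leq n-c+1\leq c(e_0-1)$, we can write $n-c+1=n_1+\dots+n_c$ with $0\leq n_i<e_0$ and $n_1\geq1$. Form a chain of $c$ covers of degree $m_0$, the $i$th of which is \'etale if $n_i=0$ and general in $\sP_{m_0,n_i}(B)$ otherwise. Each is $v_0$-good by Proposition~\ref{prop-coprime}. The smoothing is primitive because the first component is.

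In both cases the smoothing lies in $\sP_{m,n}(B)$. Use the multitype whose entries are multiples of $v_0$. The pushforward of any line bundle of this multitype is an iterated extension of semistable bundles of the same slope, and so is semistable. We conclude by \S\ref{sec-nodal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The cover $\beta$ is general in $\sP_{m,n}(Y')$, and $\beta_*L$ has type $v=(m,d-n)$. Since $\alpha_*L$ is semistable exactly when $\beta_*L$ is, part (1) is Proposition~\ref{prop-good}.

For (2), choose a $v$-good cover $X_0\to Y'$ with monodromy group $S_m$ and ramification divisor of degree $2(j-1)$. If $j\geq2$, a general member of $\sP_{m,j-1}(Y')$ will do, by Proposition~\ref{prop-good}. If $j=1$, use Lemma~\ref{lem-etale}. Glue $n-j+1$ very general pairs of distinct points in the fibers of $X_0\to Y'$. The only intermediate covers of $X_0\to Y'$ are $X_0$ and $Y'$, and the nodal cover does not factor through $X_0$. So its smoothing lies in $\sP_{m,n}(Y')$. By Lemma~\ref{lem-diff}(1), Proposition~\ref{prop-nodes} applies with
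\[\delta=g(X_0)-h'=(m-1)(h'-1)+j-1.\]
Take $\cZ$ to be the locus of bundles on $Y'$ that are not semistable. Then $\cZ(X_0)$ is empty, so $\codim\cZ(X)\geq(m-1)(h'-1)+j$. Lemma~\ref{lem-upper} with $i=j$ gives the opposite inequality.

For (3), take $X_0\to Y'$ as in Lemma~\ref{lem-etale} and glue $n$ very general pairs. As before, the smoothing lies in $\sP_{m,n}(Y')$, and now $\delta=(m-1)(h'-1)$. Let $\cZ$ be the locus of bundles on $Y'$ whose pushforward to $Y$ is not stable. By Lemma~\ref{lem-etale-stable}, we have $\codim\cZ(X_0)\geq\delta$, with strict inequality unless $m$ divides $d-n$. By Proposition~\ref{prop-nodes}, the same holds for $\cZ(X)$. If $m$ divides $d-n$, then Lemma~\ref{lem-upper} with $i=0$ gives equality.
\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}

The following proposition lets us test codimension in $\Bun_{s,d}$ on the Jacobian of a single \'etale cover.

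\begin{prop}\label{prop-test}
Let $X$ be a curve of genus $g\geq2$, and let $\tilde X\to X$ be an \'etale cover of degree $s\geq2$ with monodromy group $S_s$. Then every closed substack $\cZ\subset\Bun_{s,d}(X)$ satisfies
\[\codim\cZ\geq\min\{\codim\cZ(\tilde X),\ (s-1)(g-1)+1\}.\]
\end{prop}

\begin{proof}
Let $l\geq1$. Glue $l$ very general pairs in the fibers of $\tilde X\to X$ and smooth, as in the proof of Theorem~\ref{thm:line}. Proposition~\ref{prop-nodes} then shows that $\codim\cZ(S)$ satisfies the stated bound for a general $S\in\sP_{s,l}(X)$.

Let $V$ be a point of a component of $\cZ$ of least codimension. It suffices to find a cover $\pi\colon S\to X$ in some $\sP_{s,l}(X)$, and a line bundle $L$ with $\pi_*L\simeq V$, at which the map $\pi_*\colon\Pic^{d+l}S\to\Bun_{s,d}(X)$ is smooth. Indeed, let $Q$ be a local chart of $\sP_{s,l}(X)$ at $S$. The map from the relative Picard scheme to $Q\times\Bun_{s,d}(X)$ is then smooth near $L$, and hence open there. So a general $S$ also carries such a line bundle, and $\codim\cZ(S)\leq\codim\cZ$.

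We take $S$ to be a spectral curve \cite[\S3]{bnr}. Let $N$ be a sufficiently positive line bundle on $X$, let $\phi\in H^0(\End V\otimes N)$ be general, and let $S$ be the curve $\det(\lambda-\phi)=0$ in the total space of $N$. The $1$-jet of $\phi$ at any point can be prescribed freely. So a singularity of $S$ at a given point of this surface imposes at least three conditions on $\phi$, and $S$ is smooth. We have
\[\pi_*\O_S=\O_X\oplus N^{-1}\oplus\dots\oplus N^{1-s}.\]
Thus $S$ is connected. It is also primitive, because $\pi_*\O_S$ has no subsheaf of degree $0$ and rank at least $2$. By \cite[Proposition 3.6]{bnr}, the action of $\phi$ makes $V$ the pushforward of a line bundle $L$ on $S$.

The differential of $\pi_*$ at $L$ is the map $H^1(\pi_*\O_S)\to H^1(\End V)$. Its restriction to $H^1(N^{-1})$ is Serre dual to
\[H^0(\End V\otimes K_X)\to H^0(N\otimes K_X),\qquad\psi\mapsto\tr(\psi\phi).\]
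Choose distinct points $x_i$ and elements $\phi_i\in\End V|_{x_i}$ such that the functionals $\psi\mapsto\tr(\psi(x_i)\phi_i)$ have trivial common kernel. For $N$ sufficiently positive, the values of $\phi$ at these points can be prescribed freely. So the displayed map is injective for general $\phi$, and the differential is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $X_0\to Y'$ be an \'etale cover of degree $m$ with monodromy group $S_m$. (If $n=0$, then $X_0=Y'=X$, and no gluing takes place below.) Apply Lemma~\ref{lem-etale} to $X_0\to Y$ to obtain an \'etale cover $\tilde X_0\to X_0$ of degree $s$.

Glue $n$ very general pairs $(p_i,p_i')$ in the fibers of $X_0\to Y'$ to form $X_1$. Choose a smoothing $\cX$; its geometric generic fiber $X$ lies in the given component of $\sH_{r,g}(Y)$. Gluing the fibers of $\tilde X_0$ over $p_i$ and $p_i'$ by arbitrary bijections gives an \'etale cover $\tilde X_1\to X_1$. It extends to an \'etale cover of $\cX$ \cite{sga1}. The resulting cover $\tilde X\to X$ has monodromy group $S_s$, because specialization of fundamental groups is surjective.

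Each pair glued on $\tilde X_0$ is a very general point of some component $C$ of $\tilde X_0\times_{Y'}\tilde X_0$. By Lemma~\ref{lem-etale}, the curve $\tilde X_0/C$ is an intermediate cover of $X_0\to Y'$. It identifies $p_i$ with $p_i'$, so it equals $Y'$. By Lemma~\ref{lem-diff}(1), Proposition~\ref{prop-nodes} therefore applies to the smoothing $\tilde X$ of $\tilde X_1\to Y'$, with
\[\delta=g(\tilde X_0)-h'=(ms-1)(h'-1).\]

Every line bundle on $\tilde X_0$ has semistable pushforward to $Y$. By Lemma~\ref{lem-etale-stable}, the pushforward is stable outside a locus of codimension at least
\[g(\tilde X_0)-g(X_0)=(s-1)r(h-1),\]
and this number is at most $\delta$. So on $\tilde X$, the line bundles whose pushforward to $Y$ is not semistable have codimension at least $\delta+1$. Those whose pushforward is not stable have codimension at least $(s-1)r(h-1)$.

The existence of a cover $\tilde X\to X$ with these properties is an open condition on $\alpha$, so it holds for general $\alpha$. Both lower bounds now follow from Proposition~\ref{prop-test}.

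It remains to prove the equality in (1). By \eqref{eq-dual}, we may assume that $d-sn\equiv-1\pmod{ms}$. Consider the bundles of rank $a\geq2$ and degree $a\mu-1$ on a curve $B$, where $\mu\in\zz$. Those admitting a line subsheaf of degree $\mu$ form the closure of a Harder--Narasimhan stratum, which is irreducible of codimension $(a-1)(g(B)-1)+1$.

Apply this first on $X$, with $a=s$. A bundle that is not semistable cannot have semistable pushforward, so the codimension in (1) is at most $(s-1)(g-1)+1$. Apply it next on $Y'$, with $a=ms$. The preimage of this locus in $\Bun_{s,d}(X)$ is nonempty, as it contains every bundle with a direct summand $\beta^*M$, where $M\in\Pic^\mu Y'$. Since the stack of bundles on $Y'$ is smooth, this preimage has codimension at most $(ms-1)(h'-1)+1$.
\end{proof}

\end{document}
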